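# Statistical and Computational Limits of Testing for a Subgroup in High-Dimensional Logistic-Normal Mixture Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests for the existence of a subgroup guard against spurious claims of treatment heterogeneity. When the covariates that define the subgroup are high-dimensional, it has not been known how weak a subgroup can be detected, or at what computational cost. This study answers both questions for the logistic-normal mixture model in a randomized trial. We determine the minimax detection boundary as a function of the sample size, the dimension, the sparsity and the size of the subgroup. The result is sharp up to logarithmic factors in general and up to constants in the main regimes. The boundary is attained by a test that is valid in finite samples and uses only $F$ quantiles. We also determine the exponent of the boundary for polynomial-time tests, under the $k$-part bipartite planted clique conjecture. The two boundaries agree for large subgroups and can differ polynomially for rare ones. Finally, we show that the shrinkage likelihood ratio test can miss subgroups far above both boundaries.

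## 1 Introduction

A treatment may work differently in a subgroup of patients described by their baseline attributes. With many attributes, some apparent subgroup can always be found, so its existence should be tested first. The practical question is then whether a trial of a given size can detect a subgroup at all, and whether a feasible procedure can do so.

This study settles that question in the logistic-normal mixture model. Suppose that there are $n$ patients and $d$ classification covariates, of which $s$ matter. Let $\tau$ be the variance of the membership probability, which is about the prevalence when the subgroup is small and sharply defined. Let $\rho$ be the extra treatment effect in units of the error standard deviation. Up to logarithmic factors, the smallest detectable $\rho^2$ is

$$
\min\Big\{\frac1{\tau\sqrt n},\ \frac{s}{n\tau},\ \frac{\sqrt d}{n\tau^2}\Big\}.
$$

For polynomial-time tests it is, up to a factor $n^{o(1)}$,

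$$
\min\Big\{\frac1{\tau\sqrt n},\ \frac{s\wedge\sqrt d}{n\tau^2}\Big\}.
$$

The first statement is unconditional. The lower bound in the second holds against all polynomial-time algorithms under a planted clique conjecture of Brennan and Bresler (2020). Both statements concern effects with $\rho\le1$.

Several tests for a subgroup are available. Shen and He (2015) propose an EM test for the logistic-normal mixture. Fan et al. (2017) use a supremum of score statistics in the related change-plane model. Liu et al. (2024) average such statistics and derive local power in fixed dimension. These tests are calibrated by resampling. Takeishi (2023) penalizes the classification parameter and obtains a shrinkage likelihood ratio test ($SLRT$) whose null limit is half chi-square even in high dimension. That paper leaves the behavior under the alternative open. To our knowledge, no minimax or computational lower bound was available for the problem.

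Our results have three consequences.

1. For subgroups of non-vanishing size, a simple combination of $F$ tests is nearly minimax optimal. Its critical values are explicit, and the unidentified parameter never has to be estimated.
2. For rare subgroups defined by few covariates, feasible tests can need a factor $1/\tau$ more signal than exhaustive search. In the worst case they cannot improve the exponent of a test that ignores the classification covariates. This last claim needs only the ordinary planted clique conjecture.
3. The $SLRT$ has trivial power against effects of order $o(n^{-1/4})$ in settings where effects of order $\sqrt{\log d/n}$ are detectable in polynomial time.

The closest earlier work is Diakonikolas et al. (2023), on learning a dense Gaussian halfspace with minority mass $\tau$ from noisy labels. They show that about $d/\tau$ observations suffice, whereas statistical query algorithms and low-degree tests need about $\sqrt d/\tau^2$. The quadratic cost of rarity originates there. We obtain the whole boundary, including sparsity and unknown covariate laws, and our main lower bound does not restrict the form of the algorithm. Yi et al. (2016) give a related statistical query bound for balanced classes with corrupted labels. For fixed $\tau$, our rates resemble those for sparse linear models (Ingster et al., 2010; Arias-Castro et al., 2011; Collier et al., 2017).

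Reductions from planted clique were brought into statistics by Berthet and Rigollet (2013). Ours uses the Gaussianization of Ma and Wu (2015) and Brennan et al. (2018), the Gaussian cloning of the latter paper, and the Bernoulli rotations of Brennan and Bresler (2020). The additional step treats the rows of the transformed matrix as the support of the covariate law and builds the outcomes from cloned row sums. This yields an instance of the subgroup model and covers the whole hard region.

Section 2 gives the model, the tests and the notation. Section 3 states the results and Section 4 concludes. Appendix A contains the proofs, and Appendix B the auxiliary results.

## 2 Methodology

We observe $n$ independent copies of $(Y,X,D,Z)$ from the model

$$
Y=X'\alpha+D(\beta+\delta\lambda)+\varepsilon,\qquad
\mathbb P(\delta=1\mid X,D,Z)=\pi(\gamma_0+Z'\gamma), \tag{1}
$$

where $\pi(t)=e^t/(1+e^t)$. Here $X\in\mathbb R^q$ contains an intercept, $D\in\{0,1\}$ is the treatment, $Z\in\mathbb R^d$, and $\delta\in\{0,1\}$ is latent. The error $\varepsilon\sim N(0,\sigma^2)$ is independent of $(X,D,Z,\delta)$. All parameters are unknown, and we test $\lambda=0$ against $\lambda>0$.

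Our tests combine many $F$ tests, in the manner of Baraud et al. (2003). Let $\mathcal U\subset\mathbb R^n$ be spanned by the observed vectors of $D$ and of the coordinates of $X$. Let $M$ be the projection onto $\mathcal U^\perp$, and write $\mathbf Y=(Y_i)_{i\le n}$. For a subspace $V\subset\mathcal U^\perp$ with projection $P_V$, put $k=\dim V$, $l=\dim\mathcal U^\perp-k$ and

$$
F_V=\frac{\|P_V\mathbf Y\|^2/k}{\|(M-P_V)\mathbf Y\|^2/l}.
$$

Let $\mathsf p(V)$ be the upper tail probability of the $F_{k,l}$ law at $F_V$, with $\mathsf p(V)=1$ if $kl=0$. With $A_i=2D_i-1$, we use four kinds of subspaces.

- $V_1$ is the image under $M$ of all vectors supported on the treated patients. This gives the predictive test of Chow (1960), which looks for excess dispersion in the treated arm.
- $V_{3,j}$ is spanned by $M(A_iZ_{ij})_{i\le n}$. This tests one interaction.
- $V_2=\sum_jV_{3,j}$ if $d\le n/2$, and $V_2=\{0\}$ otherwise. This tests all interactions.
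- $V_g$ is spanned by $M(A_ig_i)_{i\le n}$ for $g\in\mathcal G_s$. Here $\mathcal G_s$ is the finite set of vectors $\big(\lfloor n\pi(\gamma_0+Z_i'\gamma)\rfloor/n\big)_{i\le n}$ with $\gamma_0\in\mathbb R$ and $\|\gamma\|_0\le s$. This tests one candidate subgroup.

Put $N_s=d^s(2n^2)^{s+1}$ and define

$$
\mathsf p_{\rm poly}=3\min\Big\{\mathsf p(V_1),\ \mathsf p(V_2),\ d\min_j\mathsf p(V_{3,j})\Big\},
$$

$$
\mathsf p_*=2\min\Big\{\mathsf p_{\rm poly},\ \min_{s\le d}\,2s^2N_s\min_{g\in\mathcal G_s}\mathsf p(V_g)\Big\}.
$$

At level $\zeta\in(0,1)$, the tests $\phi_{\rm poly}$ and $\phi_*$ reject when $\mathsf p_{\rm poly}\le\zeta$ and $\mathsf p_*\le\zeta$, respectively. Neither has a tuning parameter. The first needs only $d+3$ least squares fits, while the second searches exhaustively.

We write $\|v\|$ for the Euclidean norm, $\|v\|_0$ for the number of nonzero entries, and $\|f\|_r$ for the $L_r$ norm. The symbol $\mathbf 1_T$ is the indicator vector of a set $T$. The constant $C$ may change between lines. Neither it nor the constants in $\lesssim$ depend on $(n,d,s,\tau,\rho)$. Throughout, $n\wedge d\ge2$, $1\le s\le d$ and $0<\tau<1/4$.

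## 3 Theory

### 3.1 Assumptions

Fix $q$ and a constant $K\ge 50\vee(q+1)^2$.

**Assumption 1.**

(a) $D\sim\text{Bernoulli}(1/2)$ is independent of $(X,Z)$.

(b) $\mathbb E\|X\|^4\le K$, and the eigenvalues of $\mathbb E[XX']$ are at least $1/K$.

(c) For every unit vector $v$ with $\|v\|_0\le s$, we have $\operatorname{Var}(v'Z)\ge1/K$ and $\mathbb E\{v'(Z-\mathbb EZ)\}^4\le K$.

Part (c) is a standard sparse eigenvalue and moment condition. The law of $Z$ is unknown and may be discrete, and $X$ and $Z$ may share coordinates.

Let $\mathcal H_0$ consist of the laws (1) that satisfy Assumption 1 and have $\lambda=0$. Let $\mathcal H(s,\tau,\rho)$ consist of those that satisfy Assumption 1 and

$$
\|\gamma\|_0\le s,\qquad \operatorname{Var}\pi(\gamma_0+Z'\gamma)\ge\tau,\qquad \lambda/\sigma\ge\rho .
$$

For a sharply defined subgroup of prevalence $\omega$, the variance above is $\omega(1-\omega)$. In general, $\lambda^2\operatorname{Var}\pi(\gamma_0+Z'\gamma)$ is the variance of the conditional average treatment effect. The risk of a test is

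$$
R(\phi)=\sup_{\mathcal H_0}\mathbb E\phi+\sup_{\mathcal H(s,\tau,\rho)}\mathbb E(1-\phi).
$$

### 3.2 The Detection Boundary

Define

$$
r_{\rm poly}=\min\Big\{\frac1{\tau\sqrt n},\ \frac{(s\log d)\wedge\sqrt d}{n\tau^2}\Big\},\qquad
r_*=r_{\rm poly}\wedge\frac{s\log(nd)}{n\tau}.
$$

**Proposition 1.** *When $\lambda=0$, both tests have level at most $\zeta$ conditionally on any values of the covariates and treatments. For every $\eta>0$ there is $C=C(\zeta,\eta,q,K)$ such that, uniformly over $\mathcal H(s,\tau,\rho)$:*

*(a) $\phi_{\rm poly}$ has power at least $1-\eta$ if $Cr_{\rm poly}\le\rho^2\le1$;*

*(b) $\phi_*$ has power at least $1-\eta$ if $Cr_*\le\rho^2\le1$.*

The key to part (a) is Lemma 2. It shows that the covariance between membership and the true index is at least of order $\tau$, whatever the law of $Z$. Linear interactions therefore always carry some signal.

For the converse, define

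$$
\underline r_{\rm poly}=\min\Big\{\frac1{\tau\sqrt n},\ \frac{s\log(1+\sqrt d/s)}{n\tau^2\log(1/\tau)}\Big\},\qquad
\underline r_*=\underline r_{\rm poly}\wedge\frac{s\log(ed/s)}{n\tau}.
$$

**Proposition 2.** *For every $\eta>0$ there is $c_0>0$ such that $\rho^2\le1\wedge c_0\underline r_*$ implies $R(\phi)\ge1-\eta$ for every test $\phi$. This remains true if $\alpha$ and $\sigma$ are known and $Z$ is known to be $N(0,I_d)$.*

The ratio $r_*/\underline r_*$ is always $O\{\log(nd)\log(1/\tau)\}$. It is bounded in the following cases, for any fixed $\kappa>0$.

| Regime | Minimax order of $\rho^2$ | Attained by |
|---|---|---|
| $s\le d^{1/2-\kappa}$, $d\ge n^\kappa$, any $\tau$ | $(\sqrt n\wedge s\log d)/(n\tau)$ | $\phi_*$ |
| $s\le d^{1/2-\kappa}$, $\tau\ge\kappa$ | $(\sqrt n\wedge s\log d)/n$ | $\phi_{\rm poly}$ |
| $s\ge\sqrt d$, $\tau\ge\kappa$ | $\sqrt{n\wedge d}/n$ | $\phi_{\rm poly}$ |

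### 3.3 The Boundary for Polynomial-Time Tests

We now let the subgroup be rare. Fix $0<b\le a$ and $c,u>0$, and set

$$
d=\lfloor n^a\rfloor,\qquad s=\lfloor n^b\rfloor,\qquad \tau=n^{-c},\qquad \rho^2=n^{-u}. \tag{2}
$$

The exponents of the two boundaries are

$$
u_{\rm poly}=\max\{\tfrac12-c,\ 1-2c-(b\wedge\tfrac a2)\},\qquad u_*=\max\{u_{\rm poly},\ 1-c-b\}.
$$

As is customary, algorithms may be randomized, use real arithmetic and draw normal variables at unit cost. A testing problem is called *hard* if no polynomial-time algorithm keeps the sum of its two error probabilities bounded away from one for all large $n$. All sizes below grow like powers of $n$.

**Conjecture PC** (Jerrum, 1992; Kučera, 1995). *If $k=o(\sqrt m)$, it is hard to distinguish the random graph $G(m,1/2)$ from the same graph with a clique planted on $k$ uniformly chosen vertices.*

**Conjecture $k$-BPC** (Brennan and Bresler, 2020; restated in Lou et al., 2025). *Take an $m\times N$ matrix of independent fair bits whose rows are split into $k$ known blocks of equal size. Let $S$ contain one uniformly chosen row from each block, and let $T$ be a uniformly chosen set of $k'$ columns. If $k=o(\sqrt m)$ and $k'=o(\sqrt N)$, it is hard to detect whether the entries in $S\times T$ have been set to one.*

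Our main result is the following phase diagram.

**Theorem 1.** *Under the scaling (2), the following hold as $n\to\infty$.*

*(a) If $u<u_*$, then $\limsup R(\phi_*)\le\zeta$. If $u>u_*$, then $\liminf R(\phi)\ge1$ for every sequence of tests.*

*(b) If $u<u_{\rm poly}$, then $\limsup R(\phi_{\rm poly})\le\zeta$.*

*(c) Assume Conjecture $k$-BPC. If $u>u_{\rm poly}$, then $\limsup R(\phi)\ge1$ for every polynomial-time test.*

*(d) Assume Conjecture PC. If $a\ge1$ and $u>1-2c$, then $\limsup R(\phi)\ge1$ for every polynomial-time test.*

There is a region where detection is possible but hard exactly when $b<\min\{1/2,\ a/2+c,\ 1-c\}$. For example, let $d=n$, $s=n^{0.1}$ and $\tau=n^{-0.3}$. Exhaustive search then detects $\rho\approx n^{-0.3}$, while polynomial-time tests stop at $\rho\approx n^{-0.15}$.

Part (d) has a simple reading. Let $\Delta$ be the standard deviation of the conditional average treatment effect divided by $\sigma$, and suppose $\lambda\le\sigma$. By Proposition 1, exhaustive search detects $\Delta$ of order $\sqrt{s\log(nd)/n}$. The dispersion test, which ignores $Z$, detects $\Delta$ of order $n^{-1/4}$. Taking $c=1/2$ and $u$ small in (d) shows that no polynomial-time test improves the exponent $1/4$ uniformly over subgroups, however small $b$ is.

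The covariate laws built in the proofs of (c) and (d) are discrete. For normal covariates we prove an unconditional bound for a broad class of statistics. Say that a statistic has *order $k$* if it is a sum of square-integrable functions, each depending on at most $k$ observations. This is the samplewise degree of Brennan et al. (2021), and it covers all $U$-statistics of order $k$.

**Proposition 3.** *For every $\eta>0$ there is $c_0>0$ with the following property. Let $\rho^2\le1\wedge c_0\underline r_{\rm poly}$ and $1\le k\le c_0s/\{\log^2(1/\tau)\log n\}$. Then there are a null law $P_0$ and a finite mixture $Q$ of sample laws from $\mathcal H(s,\tau,\rho)$, all with $Z\sim N(0,I_d)$, such that every statistic $T$ of order $k$ satisfies*

$$
|\mathbb E_QT-\mathbb E_{0}T|\le\eta\,\{\operatorname{Var}_{0}(T)\}^{1/2}.
$$

### 3.4 Power of the $SLRT$

Write $\tilde Z=(1,Z')'$, $\tilde\gamma=(\gamma_0,\gamma')'$ and $\theta=(\alpha,\beta,\lambda,\sigma^2)$, and let $l_n(\theta,\tilde\gamma)$ be the log-likelihood. The $SLRT$ is the likelihood ratio statistic evaluated at the maximizer of $l_n(\theta,\tilde\gamma)-p_n\|\tilde\gamma\|_1$.

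Assumptions 1–3 of Takeishi (2023) require the following:

- a compact convex parameter space for $(\alpha,\beta,\lambda)$, with the null value $(\alpha_0,\beta_0)$ interior;
- ten finite moments and a nonsingular second moment matrix for $(X,D)$;
- uniformly sub-Gaussian coordinates of $\tilde Z$;
- $\log d=o(n^{1/4})$ and $n^{7/4}\sqrt{\log n}\log d=o(p_n^2)$.

Under these conditions, Proposition 3 of that paper gives the null limit $\chi_0^2/2+\chi_1^2/2$.

**Proposition 4.** *Suppose that these conditions and our Assumption 1(a) hold, and that $X$ is independent of $Z$. Let the true parameters be $\alpha_0$, $\sigma_0$, any sequence $\tilde\gamma_n$, $\lambda_n=o(n^{-1/4})$ and $\beta_n=\beta_0-\lambda_n\mathbb E\delta$. Then $SLRT\to_d\chi_0^2/2+\chi_1^2/2$, so its power converges to its level.*

For instance, let $Z\sim N(0,I_d)$ and $\mathbb P(\delta=1\mid Z)=\pi(Z_1)$. Then $\phi_{\rm poly}$ detects $\lambda$ of order $\sqrt{\log d/n}$, whereas the $SLRT$ misses every $\lambda=o(n^{-1/4})$. The reason is that the penalty sets the estimate of $\tilde\gamma$ exactly to zero under these alternatives.

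## 4 Conclusion

We have determined the statistical limit of subgroup detection in the logistic-normal mixture model and, conditionally, its computational limit. Both are attained by tests that are valid in finite samples. Rarity of the subgroup is what separates the two limits.

Several questions remain. Theorem 1(c) uses the bipartite conjecture, and from the ordinary conjecture we obtain only part (d). For exactly normal covariates, our hardness result is restricted to statistics of limited order. The logarithmic factors are not settled in every regime. We have also not studied non-normal errors, censored outcomes or numerical performance.

## Appendix A. Proofs

### Proof of Proposition 1

*(i) Level.* Each subspace depends only on the covariates and treatments. Under $\lambda=0$, each $\mathsf p(V)$ is therefore conditionally uniform or equal to one.

Fix a support of size $s$. A vector in $\mathcal G_s$ is determined by the position of $(\gamma_0,\gamma)\in\mathbb R^{s+1}$ relative to the $n(n-1)$ hyperplanes $\gamma_0+Z_i'\gamma=\pi^{-1}(j/n)$. An arrangement of $N$ hyperplanes in $\mathbb R^{s+1}$ has at most $(2N+1)^{s+1}$ faces, so $|\mathcal G_s|\le N_s$. The union bound and $\sum_s(2s^2)^{-1}\le1$ give the level.

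*(ii) Noncentrality.* Let $\mu=(\lambda D_i\delta_i)_{i\le n}$ and $\nu(V)=\|P_V\mu\|^2/\sigma^2$. Write $\pi$ for $\pi(\gamma_0+Z'\gamma)$, and put $\tau_\gamma=\operatorname{Var}\pi\ge\tau$. Since $r_{\rm poly}\ge r_*\ge1/(n\tau)$ and $\rho\le1$, we may assume that $n\tau$ exceeds any required constant. We apply Lemma 3 with four choices of $f$. Each conclusion holds with probability at least $1-\eta/8$.

First take $f=\delta-\mathbb E\delta$. Then $\operatorname{Cov}(f,\delta)=\operatorname{Var}f\ge\tau_\gamma$ and $|f|\le1$, so

$$
\nu(\mathcal U^\perp)\gtrsim n\rho^2\tau. \tag{3}
$$

Next take $f=g-\mathbb Eg$ with $g=\lfloor n\pi\rfloor/n$. Since $|g-\pi|\le1/n\le\sqrt{\tau_\gamma}/2$, we have $\operatorname{Cov}(f,\delta)\ge\tau_\gamma/2$ and $\operatorname{Var}f\le9\tau_\gamma/4$. Centering does not change $M(A_if_i)_i$, because $(A_i)_i\in\mathcal U$. Hence

$$
\nu(V_g)\gtrsim n\rho^2\tau. \tag{4}
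$$

Finally, let $v=\gamma/\|\gamma\|$ and $W=v'(Z-\mathbb EZ)$. Hölder's inequality gives $\mathbb E|W|\ge(\mathbb EW^2)^{3/2}(\mathbb EW^4)^{-1/2}\ge K^{-2}$. By Lemma 2, $\operatorname{Cov}(W,\delta)\ge\tau/(2K^2)$. Since $\|v\|_1\le\sqrt s$, some $j$ satisfies $|\operatorname{Cov}(Z_j,\delta)|\ge\tau/(2K^2\sqrt s)$. Taking $f=W$ and $f=Z_j-\mathbb EZ_j$ gives

$$
\nu(V_2)\gtrsim n\rho^2\tau^2\qquad\text{if } n\tau^2\ge C\text{ and }d\le n/2, \tag{5}
$$

$$
\nu(V_{3,j})\gtrsim n\rho^2\tau^2/s\qquad\text{if } n\tau^2\ge Cs. \tag{6}
$$

*(iii) Power.* Condition on all $(X_i,D_i,Z_i,\delta_i)$. The two sums of squares in $F_V$, divided by $\sigma^2$, are independent noncentral chi-square variables. Their noncentralities are $\nu(V)$ and $\nu(\mathcal U^\perp)-\nu(V)$. Except on an event of probability $O(1/n)$, all our subspaces have $l\ge n/5$.

We have $M\mu\in V_1$, so $\nu(V_1)=\nu(\mathcal U^\perp)$. By Lemma 1 there is a constant $L$ such that $\nu(\mathcal U^\perp)\ge L\sqrt n$ implies $\mathsf p(V_1)\le\zeta/6$ with conditional probability at least $1-\eta/4$. Both tests then reject. By (3), this covers the case in which $1/(\tau\sqrt n)$ attains the minimum in the rate.

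Otherwise we may assume $\nu(\mathcal U^\perp)<L\sqrt n$, so Lemma 1 applies to the other subspaces. There are three cases, according to the term that attains the minimum.

- The term is $\sqrt d/(n\tau^2)$. Then $d\le n\tau^2\le n/2$ and $n\tau^2\ge n\rho^2\tau^2\ge C\sqrt d$. Use (5) with $k\le d$ and $x=\log(6/\zeta)$.
- The term is $s\log d/(n\tau^2)$. Then $n\tau^2\ge Cs\log d$. Use (6) with $k=1$ and $x=\log(6d/\zeta)$.
- The term is $s\log(nd)/(n\tau)$, which occurs only in (b). Use (4) with $k=1$ and $x=\log(4s^2N_s/\zeta)\lesssim s\log(nd)$.

In each case $x\lesssim\sqrt n$, because the term is at most $1/(\tau\sqrt n)$. The noncentrality exceeds any required multiple of $\sqrt{kx}+x$ once $C$ is large. Lemma 1 gives rejection with conditional probability at least $1-\eta/4$. ∎

### Proof of Proposition 2

*(i) The alternatives.* Take $\alpha=0$, $\sigma=1$, $Z\sim N(0,I_d)$, and an independent $X$ consisting of a one and $q-1$ standard normal variables. Let $P_0$ be the law with $\beta=\lambda=0$. Put $\omega=2\tau$ and choose $t$ with $\mathbb P(Z_1>t)=\omega$. For a unit vector $v$, let $g_v=1\{v'Z>t\}-\omega$, and let $P_v$ be the law with $Y=\rho Dg_v+\varepsilon$.

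Suppose $\|v\|_0\le s$. Consider model (1) with $\lambda=\rho$, $\beta=-\rho\omega$ and $(\gamma_0,\gamma)=r(-t,v)$. Because $\omega(1-\omega)>\tau$, it belongs to $\mathcal H(s,\tau,\rho)$ for large $r$. As $r\to\infty$, its likelihood ratio converges in $L_2(P_0)$ to that of $P_v$, by dominated convergence. It is therefore enough to treat finite mixtures of the laws $P_v^{\otimes n}$.

Let $\Lambda_v=dP_v/dP_0$, $x=v'w$ and $\Psi(x)=\mathbb Eg_vg_w$. Then

$$
\psi:=\mathbb E_0\Lambda_v\Lambda_w-1=\tfrac12\big(\mathbb Ee^{\rho^2g_vg_w}-1\big).
$$

We have $|e^y-1-y|\le y^2$ for $|y|\le1$, and $g_v^2=\omega(1-\omega)+(1-2\omega)g_v$. It follows that

$$
|\psi|\le\rho^2|\Psi(x)|+\rho^4\omega^2. \tag{7}
$$

The Hermite expansion gives $\Psi(x)=\sum_{j\ge1}c_j^2x^j$ with $\sum_jc_j^2\le\omega$. Gaussian hypercontractivity (Nelson, 1973) gives $\mathbb P(v'Z>t,\,w'Z>t)\le\omega^{2/(1+x)}$ for $0\le x\le1$. With $\ell=\log(e/\omega)$, this yields $\Psi(1/\ell)\le e^2\omega^2$. Since all coefficients are nonnegative,

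$$
|\Psi(x)|\le e^2\omega^2\ell|x|\quad\text{for }|x|\le1/\ell,\qquad
|\Psi(x)|\le e^2\omega^2\ell|x|+\omega x^2\quad\text{for }|x|\le1. \tag{8}
$$

*(ii) The prior.* Take $s$ disjoint blocks of $B=\lfloor d/s\rfloor$ coordinates. In each block, give $v$ one entry $\pm s^{-1/2}$, with uniform position and sign. For independent draws $v$ and $w$, the variable $sx$ is a sum of $s$ independent copies of a variable $\xi$ with

$$
\mathbb Ee^{y\xi}=1+(\cosh y-1)/B.
$$

Let $T_1=s\log(1+\sqrt{B/s})$. Since $\cosh y-1\le(e^y-1)^2/2$ for $y\ge0$, we have $\mathbb Ee^{T_1x}\le\sqrt e$.

Next, $\{\log(eB)\}^j\le j!\,eB$. Comparing power series term by term then gives $\mathbb Ee^{y\xi}\le\exp\{2y^2/\log(eB)\}$. Thus $x$ is sub-Gaussian with variance proxy $4/\{s\log(eB)\}$. With $T_2=s\log(eB)/16$, we obtain

$$
\mathbb Ee^{T_1|x|}\le2\sqrt e,\qquad
\mathbb Ee^{T_2x^2}\le\sqrt2,\qquad
\mathbb P(|x|>1/\ell)\le2e^{-s/(8\ell^2)}. \tag{9}
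$$

*(iii) The divergence.* If $\rho^2\le c_0\underline r_*$, then (7) and (8) give

$$
n|\psi|\le4c_0^2+Cc_0(T_1|x|+T_2x^2).
$$

By (9) and Hölder's inequality, for small $c_0$ the chi-square divergence of the mixture from $P_0^{\otimes n}$ is

$$
\mathbb E(1+\psi)^n-1\le e^{4c_0^2}\,5^{Cc_0}-1.
$$

This tends to zero with $c_0$, and so does the total variation distance. ∎

### Proof of Theorem 1

Under (2), both $r_*$ and $\underline r_*$ equal $n^{-u_*+o(1)}$, and $r_{\rm poly}=n^{-u_{\rm poly}+o(1)}$. Parts (a) and (b) follow from Propositions 1 and 2.

For (c) and (d), we map the planted problem to the input of Lemma 5. Composing the maps with a test $\phi$ gives an algorithm for the planted problem whose two errors sum to at most $R(\phi)+o(1)$. Decreasing $u$ or $c$ shrinks the alternative class, so hardness for smaller values implies hardness for larger ones.

**Part (c).**

*(i) Choice of sizes.* If $u_*\le u_{\rm poly}\vee0$, part (a) applies. Otherwise $u_*=1-c-b$, and we may assume $u_{\rm poly}\vee0<u<u_*$. Put $w=1-c-u$ and $b_0=b\wedge(a/2)$. Then

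$$
b<w<\min\{1/2,\ b_0+c,\ 1-c\}. \tag{10}
$$

For a small fixed $\kappa>0$, take

$$
k=\lceil n^{w+3\kappa}\rceil,\quad
B=\lceil n^{\{(w+3\kappa)\vee c\}+\kappa}\rceil,\quad
m=kB,\quad
N=\lfloor n^{2b_0}\rfloor,\quad
k'=\lfloor n^{b_0-\kappa}\rfloor .
$$

Then $k^2/m\to0$ and $k'^2/N\to0$, so Conjecture $k$-BPC applies. Also $N\le d$ and $k'\le s$. By Lemma 4, up to total variation $o(1)$ we may replace the input by a standard normal matrix to which, in the planted case, $\mathbf 1_S\mathbf 1_T'/\log n$ has been added.

*(ii) Turning a planted row into a subgroup.* Let $\omega=4\tau$, and draw a $B\times B$ matrix $\Gamma$ of independent Bernoulli$(\omega)$ entries. Note that $\omega B\ge n^\kappa$. By the Chernoff bound and the matrix Bernstein inequality (Tropp, 2012), the following hold with probability $1-o(1)$. Every column of $\Gamma$ has mean in $[2\tau,8\tau]$, and

$$
O=\frac{\Gamma-\omega\mathbf 1\mathbf 1'}{\sqrt{\omega B}\,\log n}
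$$

has operator norm at most one.

Replace each $B\times N$ block $G_0$ by $OG_0+(I-OO')^{1/2}\Xi_0$, where $\Xi_0$ is a fresh standard normal matrix. The noise remains standard normal. In the planted case each block contains exactly one row of $S$, which selects one column of $\Gamma$. The mean of the whole matrix is therefore

$$
\vartheta(h-\omega\mathbf 1)\mathbf 1_T',\qquad \vartheta=\frac1{\sqrt{\omega B}\,\log^2n},
$$

where $h\in\{0,1\}^m$ stacks the selected columns. Its mean lies in $[2\tau,8\tau]$.

*(iii) The conditions of Lemma 5.* By (10), $w+(w\vee c)<1$ and $w>b$. Hence $m\le n^{1-\kappa}$ and $s^2\le mn^{-\kappa}$ for small $\kappa$ and large $n$. Moreover,

$$
\vartheta^2k'\asymp\frac{n^{\{(b_0+c-w-3\kappa)\wedge b_0\}-2\kappa}}{\log^4n},\qquad
\frac{\vartheta^2k'^2m}{Nn}\asymp\frac{n^{-u+\kappa}}{\log^4n}.
$$

The first exponent is positive for small $\kappa$, by (10). So condition (12) of Lemma 5 holds for large $n$.

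**Part (d).** We may decrease $c$ so that $c<1/2$ and still $u>1-2c$. If $b\ge c$, then $u_*\le1-2c$ and part (a) applies. So assume $b<c$.

Take $m=N=\lfloor n^{2c-2\kappa}\rfloor\le d$, and a graph on $2m$ vertices with clique size $k=\lceil8\tau m\rceil=o(\sqrt m)$. Keep the $m\times m$ block of edges between the two halves of the vertex set. In the planted case, the clique meets the halves in sets $S$ and $T$. With probability $1-o(1)$, both have size between $k'=\lceil k/4\rceil$ and $k$.

Lemma 4 now gives the input of Lemma 5, with $h=\mathbf 1_S$, $\omega=0$ and $\vartheta=1/\log n$. The first two conditions in (12) hold for small $\kappa$ because $b<c<1/2$. The third holds because $s\wedge k'$ grows polynomially. The fourth holds because

$$
\vartheta^2k'^2/n\asymp n^{2c-1-4\kappa}/\log^2n
$$

and $u>1-2c$. ∎

### Proof of Proposition 3

Use $P_0$ and the prior from the proof of Proposition 2. By the $L_2$ convergence noted there, it suffices to treat the mixture of the laws $P_v^{\otimes n}$.

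Let $\Lambda_{v,i}$ be $\Lambda_v$ evaluated at observation $i$. By the Hoeffding decomposition, the projection of $\prod_i\Lambda_{v,i}-1$ onto the statistics of order $k$ is $\sum_{1\le|I|\le k}\prod_{i\in I}(\Lambda_{v,i}-1)$. The Cauchy–Schwarz inequality gives

$$
(\mathbb E_QT-\mathbb E_0T)^2\le\operatorname{Var}_0(T)\;\mathbb E\sum_{j=1}^k\binom nj\psi^j .
$$

On $\{|x|\le1/\ell\}$, the first bound in (8) shows that the sum is at most $\exp(4c_0^2+Cc_0T_1|x|)-1$. By (9), the expectation of this bound tends to zero with $c_0$.

On the complement, (7) gives $|\psi|\le1$. The contribution is at most $2(n+1)^ke^{-s/(8\ell^2)}$. The condition on $k$ gives $k\log(n+1)\lesssim c_0s/\ell^2$ and $s/\ell^2\gtrsim1/c_0$. So this contribution also tends to zero with $c_0$. ∎

### Proof of Proposition 4

Let $P_0$ be the null law with parameters $(\alpha_0,\beta_0,\sigma_0)$, and let $\theta_0$ be the corresponding value of $\theta$. Let $(\hat\theta,\hat\gamma)$ be the penalized estimator of $(\theta,\tilde\gamma)$, and let $f$ be the conditional density of $Y$ in model (1). We first show that $\hat\gamma=0$ with probability tending to one. The argument includes the case $\lambda_n=0$.

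We use two facts from Takeishi (2023). By its Lemma 1, with probability tending to one, $\hat\sigma^2$ lies in a fixed compact subset of $(0,\infty)$ and $\|\hat\gamma\|_1\le Cn/p_n$. By step (i) of the proof of its Proposition 1 and its Lemma 4, uniformly over that compact set of $\theta$,

$$
\mathbb E\sup_{\theta,\ \|\tilde\gamma\|_1\le r}\big|n^{-1}l_n(\theta,\tilde\gamma)-\mathbb E\log f\big|\lesssim r\sqrt{\log d/n}+n^{-1/2}. \tag{11}
$$

The proof of the first fact uses only lower bounds on the smallest mean squared residual and on $l_n(\theta_0,0)/n$. The proof of the second uses only the tails of $\tilde Z$ and moments of $(Y,X)$. Both persist here, because the sample can be coupled with a null sample so that each outcome moves by at most $\lambda_n\to0$.

*(i) The fitted law is close to $P_0$.* Let $\mathrm{KL}(\theta,\tilde\gamma)$ be the Kullback–Leibler divergence from the true law. By convexity, $\mathrm{KL}(\theta_0,0)\le\lambda_n^2/(2\sigma_0^2)=o(n^{-1/2})$. Compare the penalized objective at $(\hat\theta,\hat\gamma)$ and at $(\theta_0,0)$. On the event $\|\hat\gamma\|_1\le r$, (11) gives

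$$
\mathrm{KL}(\hat\theta,\hat\gamma)+\frac{p_n}n\|\hat\gamma\|_1=O_p\big(r\sqrt{\log d/n}+n^{-1/2}\big).
$$

Taking $r=Cn/p_n$ gives $\|\hat\gamma\|_1=o_p(1)$. Taking $r=1$ then shows that the Hellinger distance $H$ between the fitted law and $P_0$ is $O_p\{(\log d/n)^{1/4}\}$.

*(ii) The fitted effect is small.* Put $\tilde Y=Y-X'\alpha_0-D\beta_0$. The variables $(1-D)X\tilde Y$ and $(2D-1)\tilde Y^2$ have mean zero under $P_0$ and bounded second moments under both laws. Their means under the fitted law are therefore $O(H)$.

The first mean equals $\mathbb E[XX'](\hat\alpha-\alpha_0)/2$, so $\|\hat\alpha-\alpha_0\|=O(H)$. The second is at least $\hat\lambda^2\operatorname{Var}(\delta)/2-C\|\hat\alpha-\alpha_0\|$, with the variance taken under the fitted law. That variance tends to $1/4$ because $\|\hat\gamma\|_1=o_p(1)$. Hence

$$
\hat\lambda=O_p\{(\log d/n)^{1/8}\}=o_p(p_n/n).
$$

*(iii) The penalty dominates.* The derivative of $\log f$ in the index $t=\tilde Z'\tilde\gamma$ is $\pi(t+y)-\pi(t)$, where $y$ is the log ratio of the two component densities. Since $|y|\lesssim\lambda(1+|Y|+\|X\|)$,

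$$
l_n(\hat\theta,\hat\gamma)-l_n(\hat\theta,0)\lesssim\hat\lambda\|\hat\gamma\|_1\max_j\sum_i|\tilde Z_{ij}|(1+|Y_i|+\|X_i\|).
$$

The maximum is $O_p(n)$, by the Cauchy–Schwarz and Bernstein inequalities. The right side is thus $o_p(p_n)\|\hat\gamma\|_1$. The left side is at least $p_n\|\hat\gamma\|_1$ by optimality. This forces $\hat\gamma=0$ with probability tending to one.

*(iv) The limit.* Under both the true law and $P_0$, the $SLRT$ therefore agrees, with probability tending to one, with the likelihood ratio statistic that fixes $\tilde\gamma=0$. That statistic depends only on the $(Y_i,X_i,D_i)$.

Let $g$ and $g'$ be independent copies of $\delta-\mathbb E\delta$. The chi-square divergence between the two laws of $(Y,X,D)$ is

$$
\tfrac12\{\mathbb E\exp(\lambda_n^2gg'/\sigma_0^2)-1\}=O(\lambda_n^4)=o(1/n).
$$

So the two sample laws of $(Y_i,X_i,D_i)_{i\le n}$ are at total variation distance $o(1)$. The null limit therefore carries over. ∎

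## Appendix B. Auxiliary Results

Lemma 1 bounds the power of an $F$ test whose denominator may be noncentral.

**Lemma 1.** *Let $Q\sim\chi_k^2(\nu)$ and $Q'\sim\chi_l^2(\nu')$ be independent. Suppose that $1\le k\le n$, $l\ge n/5$, $\nu'\le L\sqrt n$ and $1\le x\le L\sqrt n$. For each $\eta>0$ there is $C=C(\eta,L)$ with the following property. If $n\ge C$ and $\nu\ge C(\sqrt{kx}+x)$, then with probability at least $1-\eta$ the ratio $(Q/k)/(Q'/l)$ exceeds the upper $e^{-x}$ quantile of $F_{k,l}$.*

*Proof.* Laurent and Massart (2000) show that each of the events $\chi_k^2>k+2\sqrt{ky}+2y$ and $\chi^2_l<l-2\sqrt{ly}$ has probability at most $e^{-y}$. Take $y=x+1$ and use $k\le5l$. For large $n$, the quantile $t$ then satisfies $kt\le k+C'(\sqrt{kx}+x)$.

By Chebyshev's inequality, with probability at least $1-\eta$,

$$
Q\ge k+\nu-C'\sqrt{k+\nu},\qquad Q'/l\le1+C'/\sqrt n.
$$

Since $k/\sqrt n\le\sqrt k$, these bounds give $Q>ktQ'/l$ when $C$ is large. ∎

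Lemma 2 shows that a monotone membership probability is always correlated with its index.

**Lemma 2.** *If $\mathbb EW=0$ and $g:\mathbb R\to[0,1]$ is nondecreasing, then $\operatorname{Cov}\{W,g(W)\}\ge\frac12\mathbb E|W|\operatorname{Var}g(W)$.*

*Proof.* Let $I$ be a half-line unbounded above, and let $P=\mathbb P(W\in I)\in(0,1)$. If $I\subset(0,\infty)$, then

$$
\mathbb E[W\mid W\in I]\ge\mathbb E[W\mid W>0]\ge\mathbb E|W|/2.
$$

Otherwise $I^c\subset(-\infty,0)$, and in the same way $\mathbb E[-W\mid W\notin I]\ge\mathbb E|W|/2$. In both cases $\mathbb E[W1_I(W)]\ge P(1-P)\,\mathbb E|W|/2$, which is also true when $P\in\{0,1\}$. Now write $g=\int_0^11\{g>y\}\,dy$, integrate, and use the convexity of the variance. ∎

Lemma 3 controls the signal lost by adjusting for $X$ and $D$. It uses the notation of the proof of Proposition 1.

**Lemma 3.** *Let $f=f(Z,\delta)$ have mean zero and $0<\|f\|_4<\infty$, and put $\mathbf a=(A_if_i)_{i\le n}$. For each $\eta>0$ there is $C$ with the following property. If $n\ge C$ and*

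$$
n|\operatorname{Cov}(f,\delta)|\ge C\big\{\sqrt n\|f\|_2+\|f\|_4(1+\sqrt{n\tau_\gamma})\big\},
$$

*then with probability at least $1-\eta$, every $V\subset\mathcal U^\perp$ containing $M\mathbf a$ satisfies*

$$
\nu(V)\ge C^{-1}n\rho^2\operatorname{Cov}(f,\delta)^2/\operatorname{Var}f.
$$

*Proof.* Let $\mathbf b_i=(1+A_i)(\delta_i-\mathbb E\delta)$, so that $M\mu=\lambda M\mathbf b/2$. Note that $A$ is independent of $(X,Z,\delta)$. The inner product $\mathbf a'\mathbf b$ has mean $n\operatorname{Cov}(f,\delta)$ and variance at most $4n\|f\|_2^2$.

Let $U_i=(X_i',A_i)'$. With probability $1-O(1/n)$, the eigenvalues of $n^{-1}\sum_iU_iU_i'$ are at least $1/(2K)$. On that event, every $y\in\mathbb R^n$ satisfies

$$
\|(I-M)y\|^2\le\frac{2K}n\Big\|\sum_iU_iy_i\Big\|^2.
$$

We have $\mathbb EU_i\mathbf a_i=0$ and $\|\mathbb EU_i\mathbf b_i\|=\|\mathbb EX(\pi-\mathbb E\pi)\|\lesssim\sqrt{\tau_\gamma}$. Therefore

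$$
\mathbb E\Big\|\sum_iU_i\mathbf a_i\Big\|^2\lesssim n\|f\|_4^2,\qquad
\mathbb E\Big\|\sum_iU_i\mathbf b_i\Big\|^2\lesssim n+n^2\tau_\gamma .
$$

By Markov's inequality, with probability at least $1-\eta$ we have $\|\mathbf a\|^2\lesssim n\|f\|_2^2$ and

$$
|\mathbf a'M\mathbf b-n\operatorname{Cov}(f,\delta)|\lesssim\sqrt n\|f\|_2+\|f\|_4(1+\sqrt{n\tau_\gamma}).
$$

The claim follows from $\|P_V\mu\|\ge|\mathbf a'M\mu|/\|\mathbf a\|$. ∎

Lemma 4 is the Gaussianization step of Ma and Wu (2015) and Brennan et al. (2018).

**Lemma 4.** *There is a randomized polynomial-time map that sends a fair bit to $N(0,1)$ and the constant bit $1$ to $N(1/\log n,1)$, each up to total variation $n^{-\omega(1)}$. It may therefore be applied entrywise to a matrix of polynomial size with total error $o(1)$.*

*Proof.* Let $t=1/\log n$. Draw $\xi\sim N(0,1)$ and an auxiliary bit that equals one with conditional probability $1\wedge\frac12e^{t\xi-t^2/2}$. Repeat up to $\lceil\log^2n\rceil$ times, and output $\xi$ the first time the auxiliary bit equals the input.

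The event $e^{t\xi-t^2/2}>2$ has probability at most $e^{-(\log n)^2/C}$ under both $N(0,1)$ and $N(t,1)$. Up to errors of this form, the auxiliary bit is fair, the law of $\xi$ given the bit one is $N(t,1)$, and the procedure stops in time. Averaging over a fair input recovers the marginal law $N(0,1)$. ∎

Lemma 5 turns a planted matrix into a clinical trial.

**Lemma 5.** *Assume (2) and fix $\kappa>0$. Let $m$, $N\le d$, $k'$ and $\vartheta>0$ be known sequences with*

$$
m\le n^{1-\kappa},\quad s^2\le mn^{-\kappa},\quad
\vartheta^2(s\wedge k')\ge2\log^2n,\quad
\vartheta^2k'^2m\ge6Nn\rho^2. \tag{12}
$$

*Let $\Xi$ be an $m\times N$ standard normal matrix. There is a randomized polynomial-time map from matrices to samples of size $n$ such that:*

*(a) the image of $\Xi$ is within total variation $o(1)$ of a mixture of sample laws from $\mathcal H_0$;*

*(b) the image of $\vartheta(h-\omega\mathbf 1)\mathbf 1_T'+\Xi$ is within $o(1)$ of a mixture of sample laws from $\mathcal H(s,\tau,\rho)$.*

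*Part (b) is uniform over $\omega\in[0,1]$, over $h\in\{0,1\}^m$ with mean $\bar h\in[2\tau,9\tau]$, and over $T$ with $k'\le|T|\le4k'$.*

*Proof.* We treat (b). Part (a) is the same argument with zero mean, omitting step (iii).

*(i) Construction.* Let $G$ be the input and $\Xi'$ a fresh standard normal matrix. The matrices $G^\pm=(G\pm\Xi')/\sqrt2$ are independent. Each has standard normal noise and mean $\mathbb EG/\sqrt2$.

Put $s'=s\wedge k'$ and $\vartheta'=\log n/\sqrt{s'}$, so that $\vartheta'\le\vartheta/\sqrt2$. Multiply $G^+$ by $\sqrt2\vartheta'/\vartheta$ and add fresh noise to restore unit variance. Append $d-N$ columns of noise. The resulting rows are

$$
z_j=\vartheta'(h_j-\omega)\mathbf 1_T+g_j,\qquad j\le m,
$$

with independent $g_j\sim N(0,I_d)$.

From the other copy, form $y=G^-\mathbf 1/\sqrt N$. Let $R=\lceil2n/m\rceil$. For $j\le m$, draw fresh standard normal variables $\xi_{j1},\dots,\xi_{jR}$ with average $\bar\xi_j$, and set

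$$
y_{jr}=y_j/\sqrt R+\xi_{jr}-\bar\xi_j.
$$

The $y_{jr}$ are independent of each other and of the $z_j$. Their laws are $N(\lambda(h_j-\omega),1)$, where

$$
\lambda^2=\frac{\vartheta^2|T|^2}{2NR}\ge\frac{\vartheta^2k'^2m}{6Nn}\ge\rho^2 .
$$

For each patient $i$, draw $J_i$ uniformly from $\{1,\dots,m\}$ and set $Z_i=z_{J_i}$. Draw $D_i$ and $X_i$ independently, with $X_i$ as in the proof of Proposition 2. If $D_i=0$, let $Y_i$ be a fresh standard normal variable. If $D_i=1$, let $Y_i$ be the first unused $y_{J_ir}$. Since $n/m\ge n^\kappa$, the Chernoff bound shows that with probability $1-o(1)$ no index is drawn more than $R$ times.

Conditionally on $z_1,\dots,z_m$, the output is thus within $o(1)$ of an i.i.d. sample from

$$
Z=z_J,\qquad Y=D(-\lambda\omega+\lambda h_J)+\varepsilon,\qquad \varepsilon\sim N(0,1), \tag{13}
$$

with $J$ uniform. It remains to check that, for most values of the $z_j$, this law is essentially a member of $\mathcal H(s,\tau,\rho)$.

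*(ii) Assumption 1(c).* Fix a support of size $s$ and a number $t>0$. With probability at least $1-2e^{-t^2/2}$, all unit vectors $v$ on that support satisfy

$$
\Big\{\sum_j(v'g_j)^4\Big\}^{1/4}\le(3m)^{1/4}+\sqrt s+t,\qquad
\Big\{\sum_j(v'g_j-v'\bar g)^2\Big\}^{1/2}\ge\sqrt{m-1}-\sqrt s-t.
$$

The first bound is Chevet's inequality combined with Gaussian concentration. The second is the usual bound on the smallest singular value of a Gaussian matrix (see Davidson and Szarek, 2001).

Take $t=m^{1/4}n^{-\kappa/8}$. By (12), $\sqrt s+t=o(m^{1/4})$ and $s\log d=o(t^2)$. A union bound over supports shows that, with probability $1-o(1)$, the following holds for all $s$-sparse unit vectors $v$. The variable $v'g_J$ has standard deviation at least $1-o(1)$ and centered $L_4$ norm at most $2\cdot3^{1/4}+o(1)$.

The planted part is negligible. Indeed,

$$
|\vartheta'v'\mathbf 1_T|\le\vartheta'\sqrt{s\wedge|T|}\le2\log n,
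$$

so its centered $L_4$ norm is at most $2\bar h^{1/4}\log n=o(1)$. Hence $v'Z$ has variance at least $1-o(1)$ and centered fourth moment at most $48+o(1)$. Assumption 1(c) holds because $K\ge50$.

*(iii) The logistic form.* Choose $T'\subset T$ with $|T'|=s'$, and let $v=\mathbf 1_{T'}/\sqrt{s'}$. Then

$$
v'z_j=(h_j-\omega)\log n+v'g_j,
$$

and $\max_j|v'g_j|\le(\log n)/4$ with probability $1-o(1)$. On this event, set $\gamma=nv$ and $\gamma_0=-n(1/2-\omega)\log n$. Then $\|\gamma\|_0\le s$ and

$$
\max_j|\pi(\gamma_0+z_j'\gamma)-h_j|\le n^{-n/4}.
$$

Consequently $\operatorname{Var}\pi(\gamma_0+Z'\gamma)=\bar h(1-\bar h)+o(\tau)\ge\tau$ for large $n$. Model (1) with these values, $\alpha=0$, $\beta=-\lambda\omega$ and $\sigma=1$ belongs to $\mathcal H(s,\tau,\rho)$. Its sample law is within $n^{1-n/4}$ of the sample law of (13). ∎

## References

Arias-Castro, E., Candès, E. J. and Plan, Y. (2011). Global testing under sparse alternatives: ANOVA, multiple comparisons and the higher criticism. *Ann. Statist.* 39.

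Baraud, Y., Huet, S. and Laurent, B. (2003). Adaptive tests of linear hypotheses by model selection. *Ann. Statist.* 31.

Berthet, Q. and Rigollet, P. (2013). Complexity theoretic lower bounds for sparse principal component detection. *COLT*.

Brennan, M. and Bresler, G. (2020). Reducibility and statistical-computational gaps from secret leakage. *COLT*; arXiv:2005.08099.

Brennan, M., Bresler, G., Hopkins, S., Li, J. and Schramm, T. (2021). Statistical query algorithms and low-degree tests are almost equivalent. *COLT*.

Brennan, M., Bresler, G. and Huleihel, W. (2018). Reducibility and computational lower bounds for problems with planted sparse structure. *COLT*.

Chow, G. C. (1960). Tests of equality between sets of coefficients in two linear regressions. *Econometrica* 28.

Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. *Ann. Statist.* 45.

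Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. 1.

Diakonikolas, I., Diakonikolas, J., Kane, D. M., Wang, P. and Zarifis, N. (2023). Near-optimal bounds for learning Gaussian halfspaces with random classification noise. arXiv:2307.08438.

Fan, A., Song, R. and Lu, W. (2017). Change-plane analysis for subgroup detection and sample size calculation. *J. Amer. Statist. Assoc.* 112.

Ingster, Y. I., Tsybakov, A. B. and Verzelen, N. (2010). Detection boundary in sparse regression. *Electron. J. Stat.* 4.

Jerrum, M. (1992). Large cliques elude the Metropolis process. *Random Structures Algorithms* 3.

Kučera, L. (1995). Expected complexity of graph partitioning problems. *Discrete Appl. Math.* 57.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.

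Liu, X., Huang, J., Zhou, Y., Zhang, F. and Ren, P. (2024). Efficient subgroup testing in change-plane models. arXiv:2408.00602.

Lou, M., Bresler, G. and Pananjady, A. (2025). Efficient reductions from a Gaussian source with applications to statistical-computational tradeoffs. arXiv:2510.07250.

Ma, Z. and Wu, Y. (2015). Computational barriers in minimax submatrix detection. *Ann. Statist.* 43.

Nelson, E. (1973). The free Markoff field. *J. Funct. Anal.* 12.

Shen, J. and He, X. (2015). Inference for subgroup analysis with a structured logistic-normal mixture model. *J. Amer. Statist. Assoc.* 110.

Takeishi, S. (2023). A shrinkage likelihood ratio test for high-dimensional subgroup analysis with a logistic-normal mixture model. arXiv:2307.10272.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.

Yi, X., Wang, Z., Yang, Z., Caramanis, C. and Liu, H. (2016). More supervision, less computation: statistical-computational tradeoffs in weakly supervised learning. *NeurIPS*; arXiv:1907.06257.
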